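\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{geometry}

\newcommand{\A}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Sign changes by the pigeonhole principle]{Sign changes of Hecke eigenvalues by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:intro}
Fix a Hecke cusp form $f$ for $\mathrm{SL}_2(\mathbb{Z})$, either holomorphic or Maass. Its normalized Hecke eigenvalues $\lambda_f(n)$ form a real multiplicative function, and at prime powers they satisfy
\begin{equation}
\label{eq:hecke}
\lambda_f(p^{k+1}) = \lambda_f(p)\lambda_f(p^k) - \lambda_f(p^{k-1}) \qquad (k \geq 1).
\end{equation}
We write $S_f(x)$ for the number of sign changes in $(\lambda_f(n))_{n \leq x}$ after the zero terms have been deleted, and we put
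\[
\delta(x) = \prod_{\substack{p \leq x \\ \lambda_f(p) = 0}} \Big(1 - \frac1p\Big).
\]
Implied constants, and the meaning of ``large'', may depend on $f$.

For holomorphic $f$, Lau and Wu \cite{LauWu} proved that each sign is taken on a positive proportion of the integers and that $S_f(x) \gg x^{1/2}$. The true order of $S_f(x)$ was found by Matom\"aki and Radziwi\l\l{} \cite[Theorem 1.2]{MR15}. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[Matom\"aki--Radziwi\l\l]
\label{th:main}
For every holomorphic or Maass Hecke cusp form $f$ for $\mathrm{SL}_2(\mathbb{Z})$ and all large $x$,
\[
S_f(x) \asymp \#\{n \leq x : \lambda_f(n) \neq 0\} \asymp x\delta(x).
\]
\end{thm}

In the holomorphic case $\delta(x) \gg 1$ by work of Serre \cite{Serre}. In the Maass case one has to allow for $\delta(x) \to 0$. We treat the two cases together and do not use Serre's result.

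The proof in \cite{MR15} establishes cancellation in short sums of the signs of $\lambda_f(n)$ against specially built sieve weights. It needs moment estimates for these weights, the shifted convolution bound of Harcos \cite{Harcos}, and the correlation bound of Henriot \cite{Henriot}. A second route goes through the theory of multiplicative functions in short intervals. The holomorphic case follows from \cite[Corollary 3]{MR16}, and J\"a\"asaari \cite[Corollary 1.6]{Jaasaari} has recently deduced the whole theorem, with analogues in higher rank, from the short interval theorem of \cite{MR20}. Das and Sarkar \cite{DasSarkar} have extended the first method to holomorphic cusp forms that need not be eigenforms.

Our proof uses no cancellation in short sums. It exploits the fact that the sign of $\lambda_f(n)$ is multiplicative but \emph{not completely} multiplicative. For instance,
\[
\lambda_f(2n)\lambda_f(2n+2) = \lambda_f(4) \cdot \lambda_f(n)\lambda_f(n+1) \qquad \text{for } n \equiv 2 \pmod 4.
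\]
Suppose that $\lambda_f(4) < 0$, as happens for Ramanujan's $\Delta$. Then for each such $n$ with $\lambda_f(n)\lambda_f(n+1) \neq 0$, there is a sign change in $[n, n+1]$ or in $[2n, 2n+2]$.

In general we have no control over $\lambda_f(4)$, and we must find nearby integers of a prescribed shape at which $\lambda_f$ does not vanish. We deal with both points by using many dilates $m_1\A, m_2\A, \dotsc$ of one set $\A$ on which $\lambda_f \neq 0$. An upper bound sieve shows that each dilate meets a fixed positive proportion of short intervals. If there are enough dilates, many intervals therefore meet three of them. In such an interval we find $m_i a$ and $m_j b$, with $i<j$, for which $\lambda_f(a)$ and $\lambda_f(b)$ have the same sign. The $m_i$ are chosen so that a fixed rescaling turns this pair into a pair of opposite signs.

Apart from classical prime number estimates, we quote two results. One is the upper bound sieve. The other is the prime number theorem for automorphic $L$-functions, applied to $f$ and its symmetric square, and it serves only to show that $0 < \lambda_f(p) < 2$ for a positive proportion of primes.

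Several of the ingredients have precedents. Comparing signs at $n, n+1$ with signs at their multiples is a familiar device, see Harman, Pintz and Wolke \cite{HPW} and the introduction of \cite{Croot}. The closest instance is \cite[Section 7]{MR15}, where doubling is used to find neighbours at which $\lambda_f$ does \emph{not} change sign. Lau and Wu \cite{LauWu} produce values of both signs by multiplying a sifted set by a fixed prime power. Lemma~\ref{le:prel}(i) below uses a polynomial minorant in the manner of \cite[Lemma 4.1]{KLSW} and \cite[Lemma 3.1]{MR15}, and Proposition~\ref{pr:spread} is an unweighted form of the second moment argument in \cite[Proposition 3.5]{MR15}. What appears to be new is the construction of the $m_i$ and the pigeonhole argument among the dilates, which together replace the sieve weights and the shifted convolution sums.

In Section~\ref{se:main} we record the quoted results, state two propositions and deduce Theorem~\ref{th:main}. The propositions are proved in Sections~\ref{se:mult} and~\ref{se:spread}.

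\begin{rem}
The deeper methods give information that ours does not. The results of \cite{MR16, MR20} apply to completely multiplicative functions as well, and they locate sign changes in almost all short intervals.
\end{rem}

\section{Proof of Theorem~\ref{th:main} from two propositions}
\label{se:main}
We begin with the two results taken from the literature.

\begin{lem}
\label{le:pnt}
As $x \to \infty$,
\[
\sum_{p \leq x} \lambda_f(p) = o(\pi(x)), \qquad \sum_{p \leq x} \lambda_f(p)^2 \sim \pi(x), \qquad \sum_{p \leq x} (\lambda_f(p)^2-1)^2 \sim \pi(x).
\]
\end{lem}
\begin{proof}
Let $\Pi$ be a self-dual unitary cuspidal automorphic representation of $\mathrm{GL}_m$ over $\mathbb{Q}$, with $2 \leq m \leq 4$. By \cite[Theorem 3]{WuYe}, the coefficients $a_\Pi(p)$ of its $L$-function satisfy
\[
\sum_{p \leq x} a_\Pi(p)\log p = o(x) \quad \text{and} \quad \sum_{p \leq x} |a_\Pi(p)|^2 \log p \sim x.
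\]
Apply this to $f$, for which $a_\Pi(p) = \lambda_f(p)$, and to its symmetric square, for which $a_\Pi(p) = \lambda_f(p)^2-1$. The latter is cuspidal on $\mathrm{GL}_3$ by \cite{GJ}, since a form of level one is not dihedral. Partial summation removes the factor $\log p$.
\end{proof}

\begin{lem}
\label{le:sieve}
Let $x \geq 1$, and for each prime $p \leq x$ choose $\omega(p) \in \{0,1,2\}$ residue classes modulo $p$. The number of positive integers $n \leq x$ lying in none of these classes is
\[
\ll x \prod_{p \leq x} \Big(1 - \frac{\omega(p)}{p}\Big),
\]
with an absolute implied constant.
\end{lem}
\begin{proof}
This is Brun's upper bound sieve \cite[Theorem 2.2]{HR}. (If $\omega(2) = 2$, both sides are zero.)
\end{proof}

By Mertens' theorem we have, for $1 \leq s \leq x$,
\begin{equation}
\label{eq:delta}
\delta(x) \leq \delta(x/s) \ll \delta(x) \frac{\log 2x}{\log (2x/s)} \ll \delta(x) \log 2s.
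\end{equation}
Taking $s = x$ shows that $x\delta(x) \to \infty$. We next derive two facts about $\lambda_f$, the second of which is the upper bound in the theorem.

\begin{lem}
\label{le:prel}
For all large $x$,
\begin{enumerate}[(i)]
\item $\#\{p \leq x : 0 < \lambda_f(p) < 2\} \geq \pi(x)/10$;
\item $\#\{n \leq x : \lambda_f(n) \neq 0\} \ll x\delta(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The polynomial
\[
P(t) = (1+t)^2 - (t^2-1)^2 = t(2-t)(1+t)^2
\]
is at most $9$ for $0 < t < 2$ and at most $0$ for all other real $t$. The claim follows because $\sum_{p \leq x} P(\lambda_f(p)) \sim \pi(x)$ by Lemma~\ref{le:pnt}.

(ii) Write $n = sm$ with $s$ square-full, $m$ square-free and $(s,m) = 1$. If $\lambda_f(n) \neq 0$, then $m$ has no prime factor $p$ with $\lambda_f(p) = 0$. By Lemma~\ref{le:sieve} and \eqref{eq:delta}, the number of such $n \leq x$ is
\[
\ll \sum_{\substack{s \leq x \\ s \text{ square-full}}} \frac{x}{s}\, \delta(x/s) \ll x\delta(x) \sum_{s \text{ square-full}} \frac{\log 2s}{s}.
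\]
The last series converges, since every square-full number is a square times a cube.
\end{proof}

Using Lemma~\ref{le:prel}(i), fix once and for all an infinite sequence of primes $p_1 < p_2 < \dotsb$ with
\[
0 < \lambda_f(p_i) < 2 \quad \text{and} \quad p_i \geq 2^i,
\]
and define
\[
\A = \{a \geq 1 : a \text{ is square-free},\ \lambda_f(a) \neq 0, \text{ and } p_i \nmid a \text{ for all } i\}.
\]
The first proposition supplies the multipliers. It is a consequence of \eqref{eq:hecke} and multiplicativity.

\begin{prop}
\label{pr:mult}
There are positive integers $m_1, m_2, \dotsc$ and rational numbers $t_{ij} \in (0, p_j]$, for $1 \leq i < j$, with the following property. If $a, b \in \A$ and $\lambda_f(a)\lambda_f(b) > 0$, then $t_{ij}m_i a$ and $t_{ij}m_j b$ are integers and
\[
\lambda_f(t_{ij}m_i a)\, \lambda_f(t_{ij}m_j b) < 0.
\]
\end{prop}

The second says that $\A$ is not concentrated in a few short intervals. It makes no reference to signs.

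\begin{prop}
\label{pr:spread}
There is a constant $c > 0$ such that, for all large $y$ and all integers $1 \leq N \leq y\delta(y)$, the set $\A$ meets at least $cN$ of the intervals
\[
\big((\ell-1)y/N,\ \ell y/N\big], \qquad 1 \leq \ell \leq N.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The number of sign changes is at most the number of non-zero terms. So by Lemma~\ref{le:prel}(ii) it suffices to prove that $S_f(x) \gg x\delta(x)$.

Fix an integer $K \geq 3/c$ and let $M = \max(m_1, \dotsc, m_K)$. For large $x$ put
\[
X = \frac{x}{p_K}, \qquad N = \Big\lfloor \frac{X\delta(x)}{M} \Big\rfloor \gg x\delta(x), \qquad I_\ell = \Big(\frac{(\ell-1)X}{N}, \frac{\ell X}{N}\Big] \quad (1 \leq \ell \leq N).
\]
For each $i \leq K$ the number $y = X/m_i$ is large and satisfies $y\delta(y) \geq X\delta(x)/M \geq N$. Proposition~\ref{pr:spread} therefore shows that each of the sets $m_1\A, \dotsc, m_K\A$ meets at least $cN$ of the intervals $I_\ell$. Let $T$ be the number of $I_\ell$ that meet at least three of these sets. Counting the pairs $(i, \ell)$ with $m_i\A \cap I_\ell \neq \emptyset$ gives
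\[
3N \leq KcN \leq 2N + KT,
\]
so that $T \geq N/K$.

Among any three non-zero real numbers, two have the same sign. Hence each of these $T$ intervals contains points $m_i a$ and $m_j b$ with
\[
i < j \leq K, \qquad a, b \in \A, \qquad \lambda_f(a)\lambda_f(b) > 0.
\]
Some one pair $(i,j)$ occurs for at least $T/K^2 \geq N/K^3$ values of $\ell$. For each of these values, Proposition~\ref{pr:mult} shows that $\lambda_f$ takes both signs in the interval $t_{ij}I_\ell$, and so changes sign there. For this fixed pair the intervals $t_{ij}I_\ell$ are disjoint, and they lie in $(0, x]$ because $t_{ij} \leq p_K$. Thus $S_f(x) \geq N/K^3 \gg x\delta(x)$.
\end{proof}

\section{Proof of Proposition~\ref{pr:mult}}
\label{se:mult}
Let $p$ be one of the primes $p_i$ and write $\lambda_f(p) = 2\cos\theta$ with $0 < \theta < \pi/2$. By \eqref{eq:hecke} we have $\lambda_f(p^r) = \sin((r+1)\theta)/\sin\theta$. This is negative for some $r$, since some multiple of $\theta$ lies in $(\pi, 2\pi)$. Let $k \geq 1$ be minimal with $\lambda_f(p^{k+1}) < 0$. Then $\lambda_f(p^k) \geq 0$, and so
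\[
\lambda_f(p^{k-1}) = \lambda_f(p)\lambda_f(p^k) - \lambda_f(p^{k+1}) > 0.
\]
We have thus found, for every $i$, an integer $k_i \geq 1$ such that
\begin{equation}
\label{eq:signs}
\lambda_f(p_i) > 0, \qquad \lambda_f(p_i^{k_i-1}) > 0, \qquad \lambda_f(p_i^{k_i+1}) < 0.
\end{equation}

With empty products equal to $1$, set
\[
m_i = p_1 \dotsm p_{i-1} \cdot p_i^{k_i} \qquad \text{and} \qquad t_{ij} = \frac{p_j}{p_1 \dotsm p_i} \quad (i < j).
\]
(The shape of the $m_i$ is analogous to the Jordan--Wigner construction of pairwise anticommuting matrices.) Then $0 < t_{ij} \leq p_j$, and
\[
t_{ij}m_i = p_i^{k_i-1} p_j, \qquad t_{ij}m_j = p_{i+1} \dotsm p_{j-1} \cdot p_j^{k_j+1}.
\]
These are integers, and $\lambda_f(t_{ij}m_i) > 0 > \lambda_f(t_{ij}m_j)$ by \eqref{eq:signs}. Both are coprime to every element of $\A$. So if $a, b \in \A$ and $\lambda_f(a)\lambda_f(b) > 0$, then
\[
\lambda_f(t_{ij}m_i a)\,\lambda_f(t_{ij}m_j b) = \lambda_f(t_{ij}m_i)\,\lambda_f(t_{ij}m_j)\,\lambda_f(a)\lambda_f(b) < 0,
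\]
as required. \qed

\section{Proof of Proposition~\ref{pr:spread}}
\label{se:spread}
Let $A(y)$ be the number of elements of $\A$ up to $y$. We first determine its order of magnitude by a standard argument.

\begin{lem}
\label{le:count}
For all large $y$ we have $A(y) \asymp y\delta(y)$.
\end{lem}
\begin{proof}
The upper bound is contained in Lemma~\ref{le:prel}(ii). For the lower bound put $z = y^{1/3}$, and consider the products $mp$ in which $m \in \A$, $m \leq z$, and $p \in \A$ is a prime with $z < p \leq y/m$. They belong to $\A$, and they are distinct because $p$ is the largest prime factor of $mp$. At most $\log y/\log 2$ of the $p_i$ are $\leq y$, and $y/m \geq z^2$. So by Lemma~\ref{le:prel}(i) the number of choices of $p$ for a given $m$ is at least
\[
\frac{\pi(y/m)}{10} - z - \frac{\log y}{\log 2} \gg \frac{y}{m \log y}.
\]
Hence
\begin{equation}
\label{eq:Alow}
A(y) \gg \frac{y}{\log y} \sum_{\substack{m \leq z \\ m \in \A}} \frac1m.
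\end{equation}
Every $n \leq z$ is the product of a square, an element of $\A$, and an integer composed of primes outside $\A$. The primes outside $\A$ are those with $\lambda_f(p) = 0$ together with the $p_i$, and $\sum_i 1/p_i \leq 1$. Therefore
\[
\frac{\log y}{3} \leq \sum_{n \leq z} \frac1n \leq \zeta(2) \prod_{\substack{p \leq z \\ p \notin \A}} \Big(1 - \frac1p\Big)^{-1} \sum_{\substack{m \leq z \\ m \in \A}} \frac1m \ll \frac{1}{\delta(y)} \sum_{\substack{m \leq z \\ m \in \A}} \frac1m.
\]
Inserting this in \eqref{eq:Alow} gives $A(y) \gg y\delta(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:spread}]
Let $h \geq 1$. If $n$ and $n+h$ both lie in $\A$, then $n$ avoids the classes $0$ and $-h$ modulo every prime $p$ with $\lambda_f(p) = 0$. The two classes are distinct unless $p \mid h$. Since $1 - 2/p \leq (1-1/p)^2$, Lemma~\ref{le:sieve} gives, uniformly in $h$,
\[
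\#\{n \leq y : n,\, n+h \in \A\} \ll \frac{h}{\varphi(h)}\, y\delta(y)^2.
\]
Let $r_\ell$ be the number of elements of $\A$ in the $\ell$th interval. Two elements of the same interval differ by less than $y/N$. Using the elementary bound $\sum_{h \leq H} h/\varphi(h) \ll H$, and then the hypothesis $N \leq y\delta(y)$, we obtain
\begin{align*}
\sum_{\ell \leq N} r_\ell^2 &\leq A(y) + 2\sum_{1 \leq h \leq y/N} \#\{n \leq y : n,\, n+h \in \A\} \\
&\ll y\delta(y) + \frac{(y\delta(y))^2}{N} \ll \frac{(y\delta(y))^2}{N}.
\end{align*}
Since $\sum_{\ell} r_\ell = A(y)$, the Cauchy--Schwarz inequality and Lemma~\ref{le:count} yield
\[
\#\{\ell \leq N : r_\ell > 0\} \geq \frac{A(y)^2}{\sum_{\ell \leq N} r_\ell^2} \gg N,
\]
with an implied constant independent of $y$ and $N$.
\end{proof}

\end{document}
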